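\documentclass{amsart}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\eps{{\varepsilon}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\supp{\operatorname{supp}}
\def\Re{\operatorname{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Localized polynomial kernels with general weights]
{Localized polynomial kernels and frames on the interval with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Petrushev and Xu proved that smoothing the Jacobi reproducing kernel with a
$C^\infty$ cutoff produces a kernel that decays faster than any power away
from the diagonal. We determine all measures on $[-1,1]$ with this property.
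They are the doubling measures $w(x)dx$ with $w$ positive and smooth on
$(-1,1)$ and $|w^{(k)}(x)|\le c_kw(x)(1-x^2)^{-k}$ for all $k$. For each of
them a cutoff with $k$ integrable derivatives gives decay of order $k$, and this
order is best possible. As an application we obtain localized tight polynomial
frames for all these weights.
\end{abstract}

\maketitle

\section{Introduction}

To decompose function spaces by means of an orthogonal expansion one needs
kernels that involve only a band of frequencies and are nevertheless
concentrated near the diagonal. On $[-1,1]$ there is a natural candidate. Let
$\mu$ be a finite positive Borel measure on $[-1,1]$ with infinite support, and
let $p_j(x)=\gamma_jx^j+\cdots$, $\gamma_j>0$, be its orthonormal polynomials,
so that
\begin{equation}\label{rec}
xp_j=a_{j+1}p_{j+1}+b_jp_j+a_jp_{j-1},\qquad p_{-1}:=0,
\end{equation}
with $0<a_j=\gamma_{j-1}/\gamma_j\le1$ and $|b_j|<1$. For a compactly
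supported function $\wh a$ put
\begin{equation}\label{defL}
L_n(x,y):=\sum_{j=0}^\infty\wh a\Big(\frac jn\Big)p_j(x)p_j(y),
\qquad n=1,2,\dots.
\end{equation}
Let $\rho(x,y):=|\arccos x-\arccos y|$, let $B(x,r)$ be the closed ball in this
metric, and write $\mu_n(x):=\mu(B(x,1/n))$. The measure is {\em doubling} if
$\mu(B(x,2r))\le c\mu(B(x,r))$ for all $x$ and $r$.

The main theorem of Petrushev and Xu \cite[Theorem 2.4]{PX} concerns the
Jacobi weight $w_{\a,\b}(x)=(1-x)^\a(1+x)^\b$ with $\a,\b>-1/2$. It states that
if $\wh a\in C^k$ is supported in $[1/2,2]$ and
$\sigma:=k-2\a-2\b-3\ge0$, then
\begin{equation}\label{sym}
|L_n(x,y)|\le\frac{c}{\sqrt{\mu_n(x)\mu_n(y)}\,(1+n\rho(x,y))^{\sigma}},
\qquad x,y\in[-1,1],\ n\ge1.
\end{equation}
For a doubling measure, \eqref{sym} holds for all $\sigma$ if and only if for
all $k$
\begin{equation}\label{loc}
\mu_n(x)\,|L_n(x,y)|\le\frac{c_k}{(1+n\rho(x,y))^k},
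\qquad x,y\in[-1,1],\ n\ge1;
\end{equation}
see \eqref{dbl} below. We take \eqref{loc} as the definition of localization
for an arbitrary measure.

The purpose of this article is to find all measures for which the theorem of
Petrushev and Xu is true, together with the correct value of $\sigma$. Let
$\cW$ be the class of doubling measures $d\mu=w(x)dx$ such that $w$ is positive
and $C^\infty$ on $(-1,1)$ and
\begin{equation}\label{W}
|w^{(k)}(x)|\le c_k\frac{w(x)}{(1-x^2)^k},\qquad -1<x<1,\ k=1,2,\dots.
\end{equation}
Our main result (Theorem \ref{t:main}) says, with no a priori assumption on
$\mu$, that {\em \eqref{loc} holds for all smooth cutoffs and all $k$ if and
only if $\mu\in\cW$}. Among doubling measures, $\cW$ is also characterized by
\begin{equation}\label{S2}
|\Delta^l(a_j-\tfrac12)|+|\Delta^lb_j|\le c_lj^{-2-l},\qquad j\ge1,\ l\ge0,
\end{equation}
where $\Delta f_j:=f_{j+1}-f_j$, and by the validity of \eqref{loc} for a single
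cutoff at the two points $y=\pm1$. We further show (Theorem \ref{t:order}) that
for every $\mu\in\cW$ the estimate \eqref{sym} holds with $\sigma=k$ as soon as
$\wh a^{(k)}\in L^1$, and that no larger exponent is possible.

Under \eqref{W} the weight is comparable to $w(x)$ within Euclidean distance
$(1-|x|)/2$ of $x$, so the doubling condition reduces to
$\int_x^1w\le c(1-x)w(x)$, $0\le x<1$, and its mirror image at $-1$. Thus $\cW$
contains the weights
$$
w_{\a,\b}(x)h(x)\Big(\log\frac3{1-x}\Big)^{\gamma}
\Big(\log\frac3{1+x}\Big)^{\delta},\qquad \a,\b>-1,\quad\gamma,\delta\in\RR,
$$
with positive $h\in C^\infty[-1,1]$. It also contains weights with no exponent
at the endpoint, such as $(1-x)^{\frac12\sin\log\log(9/(1-x))}$. On the other
hand, localization fails for $|x|^\gamma$, $\gamma\ne0$, and for
$2+\sin(\log^2(1-x))$, although the latter weight is smooth on $(-1,1)$ and lies
between $1$ and $3$. We do not determine which non-doubling measures satisfy the
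formally weaker estimate \eqref{sym}.

To our knowledge, earlier proofs of \eqref{sym} on the interval use the special
structure of Jacobi polynomials. For the case $y=1$ see also \cite{BD,NPW}.
Ivanov, Petrushev and Xu \cite{IPX} obtained sub-exponential decay for special
cutoffs when $\a,\b\ge-1/2$. The heat kernel method of \cite{CKP,KP} applies to
functions of the Jacobi differential operator for all $\a,\b>-1$, and gives decay
of order $k$ for $C^k$ multipliers when $k$ is large in terms of $\a,\b$. Xu
\cite{X} takes \eqref{sym} as an axiom of his localizable spaces; Theorem
\ref{t:main} identifies the doubling weights on the interval that satisfy it.
Asymptotics of $a_j,b_j$ have been found by Riemann--Hilbert methods for
analytic $h$ \cite{KMVV} and for logarithmic weights \cite{CD,DP}. These are
more precise than the case $l=0$ of \eqref{S2}, but concern special weights.

In general neither a product formula nor a differential operator is available.
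Our substitute is to move $\mu$ by the M\"obius maps fixing $\pm1$. Condition
\eqref{W} controls all derivatives along this flow, and a Lax equation converts
them into differences in $j$. Equations of this type are familiar from the
theory of the Toda lattice \cite{AvM,BS}. We also use Jost solutions
\cite{GC,MNT}, the birth and death form of \eqref{rec} \cite{KM}, and the
techniques of Mastroianni and Totik \cite{MT} for doubling weights.

The paper is arranged as follows. In \S2 we state and prove the localization
theorems. After some preparation in \S2.1, we treat $y=\pm1$ in \S2.2, general
$y$ in \S2.3, and the equivalence of \eqref{W} and \eqref{S2} in \S2.4. In \S3
we apply the results to frames.

We write $\Pi_n$ for the real polynomials of degree at most $n$. Positive
constants $c,c_k,\dots$ may change from line to line. They may depend on $\mu$,
$\wh a$ and the orders of derivatives and differences, but never on $n,j,x,y$.
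The relation $A\sim B$ means $c^{-1}A\le B\le cA$.

\section{Localized polynomials in terms of orthogonal polynomials}

By a {\em cutoff} we mean a real, compactly supported
$\wh a\in C^\infty[0,\infty)$, $\wh a\not\equiv0$, that is constant near $0$.

\begin{thm}\label{t:main}
For a finite positive Borel measure $\mu$ on $[-1,1]$ with infinite support the
following are equivalent.
\begin{enumerate}
\item[(i)] $\mu\in\cW$.
\item[(ii)] Estimate \eqref{loc} holds for every cutoff and every $k\ge1$.
\item[(iii)] Estimate \eqref{loc} holds for one cutoff equal to $1$ on $[0,1]$
and every $k\ge1$.
\item[(iv)] $\mu$ is doubling, and \eqref{loc} holds at $y=\pm1$ for one cutoff
and every $k\ge1$.
\item[(v)] $\mu$ is doubling and its recurrence coefficients satisfy \eqref{S2}.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:order}
Let $\mu\in\cW$, and let $\wh a$ be real and continuous with
$\supp\wh a\subset[1/2,2]$.
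\begin{enumerate}
\item[(a)] If $k\ge1$ and the weak derivative $\wh a^{(k)}$ is in $L^1$, then
\eqref{sym} holds with $\sigma=k$ and $c=c(\mu,k)\|\wh a^{(k)}\|_{L^1}$.
\item[(b)] For real $\sigma>1$, \eqref{sym} holds if and only if
$\Phi(t):=\int\wh a(s)\cos(st)ds$ satisfies $|\Phi(t)|\le c(1+|t|)^{-\sigma}$ on
$\RR$.
\item[(c)] For each $k\ge1$ there is such an $\wh a$ in $C^k$ for which
\eqref{sym} fails for all $\sigma>k$.
\end{enumerate}
\end{thm}

The implication (ii)$\Rightarrow$(iii) is trivial. We prove
(iii)$\Rightarrow$(iv)$\Rightarrow$(v) in \S2.2. In \S2.3 we show that (v)
implies (ii) and the assertions of Theorem \ref{t:order}, and in \S2.4 that
(v)$\Leftrightarrow$(i). All five conditions are invariant under the reflection
$x\mapsto-x$, which preserves $a_j$, changes the sign of $b_j$, and replaces
$p_j(x)$ by $(-1)^jp_j(-x)$.

\subsection{Doubling measures and the values \boldmath $p_j(1)$}

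Cutting $[-1,1]$ into $4n$ intervals of equal $\rho$-length, we see that for
every measure
\begin{equation}\label{schur}
\int\frac{d\mu(y)}{\mu_n(y)(1+n\rho(x,y))^2}\le c.
\end{equation}
If $\mu$ is doubling, then $\supp\mu=[-1,1]$ and for some $D>0$ and all
$\lambda\ge1$
\begin{equation}\label{dbl}
\mu(B(x,\lambda r))\le c\lambda^D\mu(B(x,r)),\qquad
\mu_n(x)\le c(1+n\rho(x,y))^D\mu_n(y).
\end{equation}
For $r\le1$ the set $B(x,r)\setminus B(x,r/4)$ contains a ball of radius $r/5$.
Hence there is $\kappa<1$ with
\begin{equation}\label{rev}
\mu(B(x,r/4))\le\kappa\,\mu(B(x,r)),\qquad 0<r\le1.
\end{equation}
In particular, a doubling measure has no atoms.

We shall use a local Bernstein inequality: if $P\in\Pi_n$ and
$|P(y)|\le(1+n\rho(y,\cos\theta))^M$ for all $y\in[-1,1]$, then
\begin{equation}\label{bern}
\Big|\frac{d^r}{d\theta^r}P(\cos\theta)\Big|\le c_{r,M}n^r .
\end{equation}
Indeed, $T(\phi)=P(\cos\phi)$ satisfies $|T(\phi)|\le(1+n|\phi-\theta|)^M$ on
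$\RR$, and $T=T*n\chi(n\,\cdot)$ for a Schwartz function $\chi$ whose Fourier
transform is $1$ on $[-1,1]$.

Put $K_n(x):=\sum_{j\le n}p_j(x)^2=\max_{P\in\Pi_n}P(x)^2/\|P\|^2_{L^2(\mu)}$.
The next lemma is essentially contained in \cite{MT}. We include a proof that
covers measures.

\begin{lem}\label{l:K}
If $\mu$ is doubling, then $K_n(x)\sim1/\mu_n(x)$ and $a_n\sim1$ for $n\ge1$.
\end{lem}

\begin{proof}
Let $P\in\Pi_n$ and $M=D/2+1$, and let $z$ be a maximum point of
$y\mapsto|P(y)|(1+n\rho(x,y))^{-M}$. Then $|P(y)|\le|P(z)|(1+n\rho(y,z))^M$ for
all $y$. By \eqref{bern}, $|P|\ge|P(z)|/2$ on $B(z,\delta/n)$ for some
$\delta=\delta(M)\in(0,1)$. Averaging over this ball gives
$$
P(x)^2\le\frac{P(z)^2}{(1+n\rho(x,z))^{2M}}
\le c\int\frac{P(y)^2d\mu(y)}{\mu_n(y)(1+n\rho(x,y))^{2M}},
$$
and so by \eqref{dbl}
\begin{equation}\label{mean}
\mu_n(x)P(x)^2\le c\int\frac{P(y)^2d\mu(y)}{(1+n\rho(x,y))^2}.
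\end{equation}
Thus $K_n(x)\le c/\mu_n(x)$. For the converse, let $x=\cos\theta$, fix an
integer $r\ge M$, and put $N=\lfloor n/r\rfloor+1$ and
$J(t)=(\sin(Nt/2)/(N\sin(t/2)))^{2r}$. Then
$P(\cos\phi):=J(\phi-\theta)+J(\phi+\theta)$ defines $P\in\Pi_n$ with
$P(x)\ge1$ and $|P(y)|\le c(1+n\rho(x,y))^{-2r}$. By \eqref{schur} and
\eqref{dbl}, $\int P^2d\mu\le c\mu_n(x)$.

Now let $n\ge3$ and
$d\nu:=n\,dx/(K_{\lfloor n/2\rfloor}(x)\sqrt{1-x^2})$. By the first part,
$\nu(B(z,r))\sim nr\mu_n(z)$ for $r\le1/n$. Therefore $\nu_n\sim\mu_n$, and the
proof of \eqref{mean} applies also to $\nu$. Integrate \eqref{mean} against
$d\nu(x)/\nu_n(x)$, use \eqref{schur}, and then exchange $\mu$ and $\nu$. It
follows that the norms of $L^2(\mu)$ and $L^2(\nu)$ are equivalent on $\Pi_n$,
uniformly in $n$. Since $1/\gamma_j$ is the least norm of a monic polynomial of
degree $j$, we get $a_n(\mu)\sim a_n(\nu)$. For a weight
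$1/(Q(x)\sqrt{1-x^2})$ with a positive polynomial $Q$, the Bernstein--Szeg\H o
formula \cite[Theorem 2.6]{Sz} shows that $2^{-j}\gamma_j$ does not depend on $j$
when $2j>\deg Q$. Hence $a_n(\nu)=1/2$.
\end{proof}

Since $p_j(1)>0$, we may define $K_n:=K_n(1)$, $q_{-1}:=0$ and
$$
m_j:=p_j(1)^2,\quad q_j:=a_{j+1}p_j(1)p_{j+1}(1),\quad
u_j:=\frac{q_j}{m_j},\quad v_j:=\frac{q_{j-1}}{m_j}.
$$
By \eqref{rec} at $x=1$,
\begin{equation}\label{uv}
u_j+v_j=1-b_j\le2,\qquad u_jv_{j+1}=a_{j+1}^2 .
\end{equation}
A tilde will mark the objects associated with $d\wt\mu:=(1-x)d\mu$.

\begin{lem}\label{l:tilde}
Let $\mu$ be doubling. Then $u_j\sim v_j\sim1$ for $j\ge1$, the measure
$\wt\mu$ is doubling, and
$$
\wt m_n=K_n^2/q_n,\qquad \wt K_n\sim n^2K_n,\qquad n\ge1.
$$
\end{lem}

\begin{proof}
The first claim follows from \eqref{uv} and Lemma \ref{l:K}. By doubling,
$\wt\mu(B(x,r))\sim(\rho(x,1)+r)^2\mu(B(x,r))$ for $r\le1$. So $\wt\mu$ is
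doubling and $\wt K_n\sim n^2K_n$. The polynomial $Q=\sum_{j\le n}p_j(1)p_j$
satisfies the Christoffel--Darboux formula
$(1-x)Q=a_{n+1}(p_{n+1}(1)p_n-p_n(1)p_{n+1})$. Hence $Q$ is orthogonal to
$\Pi_{n-1}$ in $L^2(\wt\mu)$ and $\int Q^2d\wt\mu=q_n$, that is,
$\wt p_n=Q/\sqrt{q_n}$.
\end{proof}

We write $f\in S^\tau$ if $|\Delta^lf_j|\le c_lj^{\tau-l}$ for all $j\ge1$ and
$l\ge0$. We shall use freely the Leibniz rule
$\Delta^l(fg)_j=\sum_r\binom lr\Delta^{l-r}f_{j+r}\,\Delta^rg_j$. It shows that
bounds of the form $|\Delta^rf_j|\le cj^{-r}M_j$, $r\le l$, with
$M_{j+1}\sim M_j$, multiply under products. If $f_j\sim M_j$, then by induction
on $l$ such bounds pass to $1/f$ and $\sqrt f$, with $1/M_j$ and $\sqrt{M_j}$ in
place of $M_j$.

\begin{lem}\label{l:crit}
Let $\mu$ be doubling. If $u,v\in S^0$ and $u-v\in S^{-1}$, both for $\mu$ and
for its reflection, then \eqref{S2} holds.
\end{lem}

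\begin{proof}
By \eqref{uv}, $a\in S^0$. The sequence $e_j:=u_j-v_{j+1}$ is in $S^{-1}$, so
$$
u_j+v_{j+1}-2a_{j+1}=e_j^2\big(\sqrt{u_j}+\sqrt{v_{j+1}}\big)^{-2}\in S^{-2}.
$$
Since $2(1-b_j)=(u_j+v_{j+1})+(u_{j-1}+v_j)+\Delta e_{j-1}$, we get
$1-b_j-a_j-a_{j+1}\in S^{-2}$. By reflection, $1+b_j-a_j-a_{j+1}\in S^{-2}$.
Hence $b_j$ and $a_j+a_{j+1}-1$ are in $S^{-2}$. The identity
$2a_j-1=(a_j+a_{j+1}-1)-\Delta a_j$ now gives first $2a_j-1\in S^{-1}$ and then
$2a_j-1\in S^{-2}$.
\end{proof}

\subsection{The localization of \boldmath $L_n(x,y)$ in the case $y=\pm1$}

We first prove (iii)$\Rightarrow$(iv).

\begin{prop}\label{p:dbl}
If \eqref{loc} holds with $k=2$ for a cutoff equal to $1$ on $[0,1]$, then $\mu$
is doubling.
\end{prop}

\begin{proof}
We identify $[-1,1]$ with $[0,\pi]$ by $x=\cos\theta$. By the symmetry of $L_n$
and \eqref{schur}, $\int|L_n(x,y)|d\mu(y)\le c_1$. The kernel reproduces
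$\Pi_n$, so for $P\in\Pi_n$ and any interval $I$
\begin{equation}\label{repro}
\mu_n(x)|P(x)|\le c_1\mu_n(x)\sup_{I^c}|P|+c\,\mu(I)\sup_I|P|.
\end{equation}
Let $A:=5(2c_1+1)$, $h:=A/n\le1/2$ and
$I=[\phi_0-h,\phi_0+h]\subset[0,\pi]$. With the Chebyshev polynomial $T_{2n}$
put
$$
S(\phi):=T_{2n}\Big(\frac{\cos((\phi-\phi_0)/2)}{\cos(h/2)}\Big),\qquad
P(\cos\phi):=S(\phi)+S(-\phi).
$$
Then $P\in\Pi_n$. We have $|S|\le1$ outside the interior of $I$ modulo $2\pi$,
and $1\le S\le T_{2n}(\cosh h)=\cosh2A$ on $I$. Thus $|P|\le2$ off $I$ and
$|P|\le1+\cosh2A$ on $I$. At $\theta=\phi_0\pm(h-\frac1{2n})$ the argument of
$T_{2n}$ equals
$$
\cos\frac1{4n}+\tan\frac h2\,\sin\frac1{4n}
\ge1-\frac1{32n^2}+\frac A{10n^2}\ge1+\frac A{20n^2}.
$$
Since $T_{2n}(1+s)\ge1+4n^2s$ for $s\ge0$, we get
$P(\cos\theta)\ge A/5=2c_1+1$. Now \eqref{repro} gives
$\mu_n(\cos\theta)\le c\mu(I)$ at both points. Hence the
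$\frac1{2n}$-neighborhood of $I$ has measure at most $c\mu(I)$.

Given any closed interval $I'\subset[0,\pi]$ of length $\ell>0$, take
$n=\lceil2\pi A/\ell\rceil$ and apply this to the subintervals of length $2A/n$
at the two ends of $I'$. The $\ell/(8\pi A)$-neighborhood of $I'$ then has
measure at most $c\mu(I')$. A bounded number of such enlargements of $B(x,r)$
covers $B(x,2r)$.
\end{proof}

The implication (iv)$\Rightarrow$(v) follows from Lemma \ref{l:crit} and the
next proposition, applied to $\mu$ and to its reflection.

\begin{prop}\label{p:nec}
Let $\mu$ be doubling, and let \eqref{loc} hold at $y=1$ for one cutoff and all
$k$. Then $u,v\in S^0$ and $d:=u-v\in S^{-1}$.
\end{prop}

\begin{proof}
Let $\supp\wh a\subset[0,R]$ with an integer $R$, and define
$h^k_j=h^{n,k}_j$ by
$$
(1-x)^kL_n(x,1)=\sum_jh_j^kp_j(1)p_j(x),\qquad k=0,1,\dots.
$$
Then $h_j^0=\wh a(j/n)$, and $h^k_j=0$ for $j>Rn+k$. By \eqref{rec} and
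\eqref{uv},
\begin{equation}\label{bd1}
m_jh_j^{k+1}=q_{j-1}\Delta h^k_{j-1}-q_j\Delta h^k_j,\qquad j\ge0,
\end{equation}
or, after division by $m_j$,
\begin{equation}\label{bd2}
-h_j^{k+1}=u_j\Delta^2h^k_{j-1}+d_j\Delta h^k_{j-1},\qquad j\ge1.
\end{equation}
Since $1-x\le\rho(x,1)^2$, the hypothesis together with \eqref{schur},
\eqref{dbl} and Lemma~\ref{l:K} gives
$$
\sum_jm_j(h_j^k)^2=\int(1-x)^{2k}L_n(x,1)^2d\mu(x)\le cn^{-4k}K_n .
$$
Summing \eqref{bd1} from $0$ to $j$ and using the Cauchy--Schwarz inequality and
$K_{Rn+k+1}\le cK_n$, we find
\begin{equation}\label{flux}
q_j|\Delta h^k_j|\le cn^{-2k-2}K_n,\qquad j\ge0.
\end{equation}
By Lemma \ref{l:tilde}, for each fixed $0<\eps<1$,
\begin{equation}\label{harm}
\sum_{\eps n\le j\le n/\eps}\frac1{q_j}
=\sum_{\eps n\le j\le n/\eps}\frac{\wt m_j}{K_j^2}\le\frac{cn^2}{K_n}.
\end{equation}
We prove the following two statements together by induction on $l$.
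\begin{enumerate}
\item[($P_l$)] For all $k$ and $\eps$ we have
$|\Delta^rh_j^k|\le c_{k,\eps}n^{-2k-r}$ for $j\ge\eps n$ and $r\le l$.
\item[($Q_l$)] $|\Delta^ru_j|+j|\Delta^rd_j|\le cj^{-r}$ for $j\ge1$ and
$r\le l$.
\end{enumerate}
Since $h^k_j$ vanishes for $j>Rn+k$, $(P_0)$ follows from \eqref{flux} and
\eqref{harm}.

\smallskip\noindent
{\bf $(P_l)$ implies $(Q_l)$.} The vectors $(t^2\wh a''(t),t\wh a'(t))$, $t>0$,
span $\RR^2$. Otherwise $\wh a'$ would solve a nontrivial equation
$\lambda_1t\wh a''+\lambda_2\wh a'=0$; as it vanishes for large $t$, it would
vanish identically. Fix $t_1,t_2$ for which these vectors are independent. For
large $N$ put $n_i=\lceil N/t_i\rceil$. Equation \eqref{bd2} with $k=0$ and
$n=n_1,n_2$ reads
$$
\big(N^2\Delta^2h^{n_i,0}_{j-1}\big)u_j+\big(N\Delta h^{n_i,0}_{j-1}\big)Nd_j
=-N^2h_j^{n_i,1},\qquad i=1,2.
$$
For $N\le j\le N+l$ the matrix of this system tends, as $N\to\infty$, to the
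invertible matrix with rows $(t_i^2\wh a''(t_i),t_i\wh a'(t_i))$. Its $r$th
differences in $j$ are $O(N^{-r})$. By $(P_l)$ the same is true of the right-hand
side for $r\le l$. Cramer's rule gives $(Q_l)$ at $j=N$.

\smallskip\noindent
{\bf $(Q_0)$ implies $(P_1)$.} We have $q_j/q_{j-1}=u_j/v_j=1+O(1/j)$, so
$q_j\sim q_n$ for $\eps n\le j\le n/\eps$. By \eqref{harm}, $q_j\ge cK_n/n$ for
these $j$, and \eqref{flux} gives $(P_1)$.

\smallskip\noindent
{\bf $(P_l)$ and $(Q_l)$ imply $(P_{l+1})$ if $l\ge1$.} By \eqref{bd2},
$$
\Delta^2h^k_{j-1}=-\big(h^{k+1}_j+d_j\Delta h_{j-1}^k\big)/u_j .
$$
Apply $\Delta^{l-1}$. As $u_j\sim1$, every resulting term is $O(n^{-2k-l-1})$.

Thus $(Q_l)$ holds for all $l$, which is the assertion.
\end{proof}

\subsection{The localization of \boldmath $L_n(x,y)$ in the general case}

In this subsection we assume (v). We show that $p_j(\cos\theta)$ is a pure
oscillation in $j$ with a slowly varying amplitude, uniformly up to the
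endpoints.

\begin{lem}\label{l:jost}
There are $A\ge2$ and functions $g_j\in C^\infty(0,\pi)$, $j\ge0$, such that
$f_j:=e^{ij\theta}g_j(\theta)$ solves \eqref{rec} for $j\ge1$ and
$x=\cos\theta$, and
\begin{equation}\label{jost}
|\Delta^l\partial_\theta^r(g_j-1)|\le c_{l,r}\,j^{-l-1}(\sin\theta)^{-r-1}
\quad\text{if } j\sin\theta\ge A,\qquad l,r\ge0.
\end{equation}
\end{lem}

\begin{proof}
Fix a cutoff $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$, and multiply
$a_j-\frac12$ and $b_j$ by $\chi(j/R)$. The new coefficients satisfy \eqref{S2}
uniformly in $R\ge1$. Backward recursion gives a solution of the new equation,
smooth in $\theta$, with $g_j=1$ for large $j$. It suffices to prove
\eqref{jost} for this solution uniformly in $R$. Indeed, the recursion then
bounds every $g_j$ and its derivatives on compact subsets of $(0,\pi)$, and we
may let $R\to\infty$ along a subsequence by the Arzel\`a--Ascoli theorem.

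Put $(Tg)_j:=e^{i\theta}\Delta g_j-e^{-i\theta}\Delta g_{j-1}$ and
$s:=\sin\theta$. Equation \eqref{rec} becomes
\begin{equation}\label{Tg}
(Tg)_j=(1-2a_{j+1})e^{i\theta}g_{j+1}-2b_jg_j+(1-2a_j)e^{-i\theta}g_{j-1}.
\end{equation}
Any sequence $y$ that vanishes for large $j$ satisfies
\begin{equation}\label{green}
y_j=\frac1s\sum_{\nu\ge1}e^{i\nu\theta}\sin(\nu\theta)\,(Ty)_{j+\nu}.
\end{equation}
We argue by induction on $r$ and, for fixed $r$, on $l$. Let
$j_0:=\lceil A/s\rceil$ and $y:=\Delta^l\partial_\theta^r(g-1)$, and apply
$\Delta^l\partial^r_\theta$ to \eqref{Tg} at $j>j_0$.

On the left we obtain $Ty$ and bounded multiples of
$\Delta^{l+1}\partial_\theta^{r'}g$ with $r'<r$. The latter are
$O(j^{-l-2}s^{-r})$ by induction. On the right write $g=1+(g-1)$. The terms in
which all differences and derivatives fall on $g-1$ are bounded by
$c_0j^{-2}\max_{|\nu-j|\le1}|y_\nu|$, where $c_0$ depends only on the case $l=0$
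of \eqref{S2}. The other terms are $O(j^{-l-2}s^{-r})$ by \eqref{S2}, the
induction hypothesis and $js\ge1$.

Let $Y:=\sup_{j\ge j_0}j^{l+1}|y_j|$, which is finite. By \eqref{green}, for
$j\ge j_0$,
$$
|y_j|\le\frac1s\sum_{\nu>j}\Big(\frac{c_0Y}{\nu^2j^{l+1}}
+\frac c{\nu^{l+2}s^r}\Big)
\le\frac1{j^{l+1}}\Big(\frac{c_0}AY+\frac c{s^{r+1}}\Big).
$$
With $A:=\max\{2c_0,2\}$ we conclude that $Y\le2cs^{-r-1}$.
\end{proof}

The Wronskian $a_{j+1}(y_{j+1}z_j-y_jz_{j+1})$ of two solutions of \eqref{rec}
does not depend on $j$. For $f$ and $\bar f$ it equals $i\sin\theta$, as one
sees by letting $j\to\infty$. Therefore
\begin{equation}\label{pC}
p_j(\cos\theta)=\Re\big(C(\theta)f_j\big),\qquad
\overline{C(\theta)}=\frac{2iF(\theta)}{\sin\theta},\qquad
F:=a_{j+1}(f_j\Delta p_j-p_j\Delta f_j).
\end{equation}
The function $C$ is smooth on $(0,\pi)$, and it has no zeros because $p_0\ne0$.
By \eqref{jost},
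\begin{equation}\label{asym}
p_j(\cos\theta)=\Re\big(C(\theta)e^{ij\theta}\big)
+O\Big(\frac{|C(\theta)|}{j\sin\theta}\Big),\qquad j\sin\theta\ge A.
\end{equation}
In particular,
\begin{equation}\label{Klim}
n^{-1}K_n(\cos\theta)\to\tfrac12|C(\theta)|^2
\quad\text{locally uniformly on }(0,\pi).
\end{equation}

\begin{lem}\label{l:amp}
Fix $0<\eps<1/2$. For each $n\ge1$ and $\theta\in[0,\pi]$ there is a sequence
$(z_j)$ such that $p_j(\cos\theta)=\Re(z_je^{ij\theta})$ and
$$
|\Delta^lz_j|\le\frac{c_ln^{-l}}{\sqrt{n\mu_n(\cos\theta)}},\qquad
\eps n\le j\le n/\eps,\quad l\ge0.
$$
\end{lem}

\begin{proof}
By reflection we may assume $\theta\le\pi/2$. Let $A_1\ge A/\eps$ be a large
constant.

\smallskip\noindent
{\bf Case (a):} $n\sin\theta\ge A_1$. Take $z_j=C(\theta)g_j(\theta)$. By
\eqref{asym},
$$
\sum_{n<j\le2n}p_j(\cos\theta)^2=|C(\theta)|^2\big(n/2+O(1/\sin\theta)\big)
\ge n|C(\theta)|^2/4
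$$
if $A_1$ is large. Thus $|C(\theta)|^2\le c/(n\mu_n(\cos\theta))$ by Lemma
\ref{l:K}, and \eqref{jost} finishes this case.

\smallskip\noindent
{\bf Case (b):} $n\sin\theta<A_1$, so that $\theta\le c/n$. Write
$p_j=p_j(\cos\theta)$ and take $z_j=p_je^{-ij\theta}$. It suffices to estimate
$\Delta^lp_j$, and we may assume that $n$ is large. By \eqref{rec},
\begin{equation}\label{second}
\Delta^2p_{j-1}=(1-2a_{j+1})p_{j+1}+2(\cos\theta-1-b_j)p_j+(1-2a_j)p_{j-1}.
\end{equation}
For $\eps n/2\le j\le2n/\eps$ the coefficients here have $l$th differences
$O(n^{-2-l})$. Hence $E_j:=|p_j|+n|\Delta p_j|$ satisfies
$|E_j-E_{j-1}|\le cn^{-1}(E_j+E_{j-1})$, so $E_j\sim E_n$ in this range.
Differencing \eqref{second} repeatedly, we get
$|\Delta^lp_j|\le c_ln^{-l}E_n$ for $\eps n\le j\le n/\eps$.

In particular, $p_j=p_n+(j-n)\Delta p_n+O(\delta^2E_n)$ for
$n\le j\le(1+\delta)n$, $0<\delta<1$. If $\delta n\ge2$, the linear part has root
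mean square at least $c\delta E_n$ over these $j$, with an absolute $c$. Fixing a
small $\delta$, we obtain $nE_n^2\le cK_{2n}(\cos\theta)\le
c/\mu_n(\cos\theta)$.
\end{proof}

The lemma transfers localization from the trigonometric system.

\begin{prop}\label{p:transfer}
Let $0<\eps<1/2$ and $\sigma\ge0$, and let $(h_j)$ be a real sequence supported
in $[2\eps n,n/(2\eps)]$. If $H(t):=\sum_jh_j\cos jt$ satisfies
$|H(t)|\le n(1+n|t|)^{-\sigma}$ for $|t|\le\pi$, then
$$
\Big|\sum_jh_jp_j(x)p_j(y)\Big|\le
\frac{c(\mu,\eps,\sigma)}{\sqrt{\mu_n(x)\mu_n(y)}\,(1+n\rho(x,y))^\sigma}.
$$
\end{prop}

\begin{proof}
Let $x=\cos\theta$ and $y=\cos\phi$, with amplitudes $z_j$ and $z_j'$ from Lemma
\ref{l:amp}. Then
$$
p_j(x)p_j(y)=\tfrac12\Re\big(z_jz_j'e^{ij(\theta+\phi)}
+z_j\overline{z_j'}e^{ij(\theta-\phi)}\big).
$$
Let $\zeta_j$ be either $z_jz'_j$ or $z_j\overline{z'_j}$, and let
$\eta\in C^\infty$ be supported in $(\eps,1/\eps)$ and equal to $1$ on
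$[2\eps,1/(2\eps)]$. Write $\|t\|$ for the distance from $t$ to $2\pi\ZZ$.
Summation by parts shows that $Z(t):=\sum_{j>0}\eta(j/n)\zeta_je^{ijt}$ obeys
$$
|Z(t)|\le c_M(\mu_n(x)\mu_n(y))^{-1/2}(1+n\|t\|)^{-M}
$$
for every $M$. With $M\ge\sigma+2$ we get
$$
\Big|\sum_jh_j\zeta_je^{ijt}\Big|
=\frac1\pi\Big|\int_{-\pi}^\pi H(t-s)Z(s)ds\Big|
\le\frac c{\sqrt{\mu_n(x)\mu_n(y)}\,(1+n\|t\|)^\sigma}.
$$
It remains to note that $\|\theta\pm\phi\|\ge\rho(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order} under condition {\rm(v)}]
Let $h_j=\wh a(j/n)$, and $h_j=0$ for $j<0$.

(a) We have $\sum_j|h_j|\le cn\|\wh a^{(k)}\|_{L^1}$ and
$$
|1-e^{it}|^k\Big|\sum_jh_je^{ijt}\Big|\le\sum_j|\Delta^kh_j|
\le cn^{1-k}\|\wh a^{(k)}\|_{L^1}.
$$
So Proposition \ref{p:transfer} applies with $\sigma=k$. The same argument works
for any compact support in $(0,\infty)$.

(b) If $|\Phi(t)|\le c(1+|t|)^{-\sigma}$ with $\sigma>1$, then Poisson summation
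gives $H(t)=n\sum_{\nu\in\ZZ}\Phi(n(t+2\pi\nu))$, and Proposition
\ref{p:transfer} applies again. Conversely, fix $t$ and let $\theta=\pi/2$ and
$\phi=\pi/2+t/n$. By \eqref{asym}, $n^{-1}L_n(\cos\theta,\cos\phi)$ equals
$$
\frac1{2n}\sum_j\wh a\Big(\frac jn\Big)
\Re\Big(C(\theta)\overline{C(\phi)}e^{-ijt/n}
+(-1)^jC(\theta)C(\phi)e^{ijt/n}\Big)+O(1/n).
$$
This tends to $\frac12|C(\pi/2)|^2\Phi(t)$, since the alternating sum tends to
zero by the uniform continuity of $\wh a$. By \eqref{Klim} and Lemma \ref{l:K},
$\mu_n\sim1/n$ on $[-1/2,1/2]$. Hence \eqref{sym} implies
$|\Phi(t)|\le c(1+|t|)^{-\sigma}$.

(c) Take $\wh a(s)=\eta(s)\sum_{\nu\ge1}\nu^{-2}2^{-k\nu}\cos(2^\nu s)$, where
$\eta\ge0$ is a cutoff supported in $[1/2,2]$. Then $\wh a\in C^k$, and
$\Phi(2^\nu)=\frac12\nu^{-2}2^{-k\nu}\int\eta+O(2^{-M\nu})$ for every $M$. Now
use (b).
\end{proof}

\begin{proof}[Proof of {\rm(v)}$\Rightarrow${\rm(ii)}]
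For cutoffs vanishing near $0$ this follows from the proof of (a) and
\eqref{dbl}. Let $\wh a$ be any cutoff, and let $L_n'$ be the kernels associated
with $\wh a(t/2)-\wh a(t)$, which vanishes near $0$. Then
$L_{2^rn}=L_n+\sum_{\nu<r}L'_{2^\nu n}$, and for $x\ne y$
$$
\mu_n(x)|L'_{2^\nu n}(x,y)|\le c_k2^{\nu(D-k)}(n\rho(x,y))^{-k}.
$$
Taking $k>D$, we see that $L_{2^rn}$ converges locally uniformly off the diagonal
to a continuous function $\Lambda$. The operators with kernels $L_{2^rn}$
converge strongly in $L^2(\mu)$ to $\wh a(0)$ times the identity. Hence
$\iint\Lambda(x,y)f(x)g(y)d\mu(x)d\mu(y)=0$ for continuous $f,g$ with disjoint
supports, and so $\Lambda=0$. Thus $L_n=-\sum_{\nu\ge0}L'_{2^\nu n}$ off the
diagonal, which gives \eqref{loc} when $n\rho(x,y)\ge1$. When $n\rho(x,y)\le1$,
\eqref{loc} follows from the Cauchy--Schwarz inequality and Lemma \ref{l:K}.
\end{proof}

\subsection{The weight and the recurrence coefficients}

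\begin{proof}[Proof of {\rm(v)}$\Rightarrow${\rm(i)}]
Since $a_j\to1/2$ and $b_j\to0$, iteration of \eqref{rec} gives
$\int\varphi\,p_j^2d\mu\to\pi^{-1}\int_0^\pi\varphi(\cos\theta)d\theta$ for
polynomials $\varphi$, and hence for all continuous $\varphi$. Average over $j$
and use \eqref{Klim} for $\varphi$ supported in $(-1,1)$. As $\mu$ has no atoms,
we find that $d\mu=w\,dx$ with
$$
w(\cos\theta)=\frac2{\pi|C(\theta)|^2\sin\theta}
=\frac{\sin\theta}{2\pi|F(\theta)|^2}.
$$
So $w$ is positive and smooth on $(-1,1)$. Since
$\partial_x=-(\sin\theta)^{-1}\partial_\theta$, and in view of reflection,
\eqref{W} will follow from
\begin{equation}\label{Fder}
|F^{(r)}(\theta)|\le c_r\theta^{-r}|F(\theta)|,\qquad0<\theta\le\pi/2.
\end{equation}

Fix $\theta$ and put $x=\cos\theta$, $n=\lceil A/\sin\theta\rceil\sim1/\theta$
and $M=(n\mu_n(x))^{-1/2}$. From \eqref{jost} and
$\Delta f_n=e^{in\theta}((e^{i\theta}-1)g_{n+1}+\Delta g_n)$ we get, at the point
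$\theta$,
$$
|\partial_\theta^rf_n|+n|\partial^r_\theta\Delta f_n|\le cn^r .
$$
By Lemma \ref{l:amp} and \eqref{dbl}, for all $y\in[-1,1]$,
$$
|p_n(y)|+n|\Delta p_n(y)|\le\frac{c(1+n\rho(y,1))}{\sqrt{n\mu_n(y)}}
\le cM(1+n\rho(x,y))^{D+1}.
$$
Hence $|\partial_\theta^rp_n|+n|\partial_\theta^r\Delta p_n|\le cn^rM$ at
$\theta$ by \eqref{bern}. Formula \eqref{pC} with $j=n$ now gives
$|F^{(r)}(\theta)|\le cn^{r-1}M$.

On the other hand, by \eqref{rev} and Lemma \ref{l:K} there is an integer $N$,
depending only on $\mu$, with $K_{Nn}(x)\ge2K_n(x)$. So by \eqref{asym}
$$
nM^2\le c\sum_{n<j\le Nn}p_j(x)^2\le cn|C(\theta)|^2 .
$$
Thus $|F(\theta)|\ge cM/n$, and \eqref{Fder} follows.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(v)}]
Put $x=\tanh s$ and $\omega(s):=(1-x^2)w(x)$, so that $d\mu=\omega(s)ds$. Since
$\partial_s=(1-x^2)\partial_x$, condition \eqref{W} gives
$|\omega^{(r)}|\le c_r\omega$ for all $r$. For $|t|<1$ define the weight $w_t$ by
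$$
(1-x^2)w_t(x):=\omega(s+t).
$$
Then
\begin{equation}\label{wt}
w_t\sim w,\qquad|\partial_t^rw_t|\le c_rw_t,\qquad
\partial_tw_t=\partial_x\big((1-x^2)w_t\big).
\end{equation}
Also $(1-x^2)w_t(x)\to0$ as $x\to\pm1$, because $\omega,\omega'\in L^1(\RR)$.

From now on $p_n$, $a_n$, $b_n$, $K_n,\dots$ refer to $w_t$, and a dot denotes
$\partial_t$. By $w_t\sim w$, Lemma \ref{l:K} and \eqref{uv}, we have
$a_n\sim1$, $1-b_n\sim1$ and $K_{n+1}\sim K_n$ for $n\ge1$, uniformly in $t$.

\begin{lem}\label{l:tder}
For all $r\ge0$ we have $|\partial_t^ra_n|+|\partial_t^rb_n|\le c_r$ and
$|\partial_t^rK_n|\le c_rK_n$.
\end{lem}

\begin{proof}
Fix $t_0$. Let $G(t)$ and $X(t)$ be the matrices with entries
$\int p_ip_jw_t\,dx$ and $\int xp_ip_jw_t\,dx$, $0\le i,j\le n$, where the
polynomials are those of $w_{t_0}$. Then $G(t_0)=I$. By \eqref{wt}, the $r$th
derivatives at $t_0$ of $G$ and $X$, and hence of $G^{-1}$, have operator norm at
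most $c_r$. Let $e=(0,\dots,0,1)^T$ and $z=(p_0(1),\dots,p_n(1))^T$, taken at
$t_0$. The polynomial with coefficient vector $G^{-1}e$ is a multiple of the
$n$th orthogonal polynomial of $w_t$. Therefore
$$
\frac{\gamma_n(t)^2}{\gamma_n(t_0)^2}=e^TG^{-1}e,\qquad
b_n(t)=\frac{e^TG^{-1}XG^{-1}e}{e^TG^{-1}e},\qquad K_n(t)=z^TG^{-1}z .
$$
Differentiate at $t_0$, and recall that $a_n=\gamma_{n-1}/\gamma_n$.
\end{proof}

\begin{lem}\label{l:lax}
For $n\ge1$,
\begin{align}
(n+1)\Delta b_n&=\dot a_{n+1}/a_{n+1}-2b_n,\label{lax1}\\
(2n+1)(a_n+a_{n+1})\Delta a_n&=\dot b_n+1-b_n^2-4a_n^2,\label{lax2}\\
2nq_n&=\dot K_n.\label{lax3}
\end{align}
\end{lem}

\begin{proof}
Let $Y:=\partial_t-(1-x^2)\partial_x$. Differentiating the orthonormality
relations and integrating by parts with \eqref{wt}, we get
$\int Y(p_np_j)w_t\,dx=0$. So the matrix $(\int p_j\,Yp_n\,w_t\,dx)_{n,j}$ is
antisymmetric. Moreover, $Yp_n$ is a polynomial of degree at most $n+1$ in which
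$x^{n+1}$ has coefficient $n\gamma_n$. Hence
\begin{equation}\label{Yp}
Yp_n=na_{n+1}p_{n+1}-(n-1)a_np_{n-1},\qquad n\ge0.
\end{equation}
Apply $Y$ to \eqref{rec}, using $Y(xp_n)=xYp_n-(1-x^2)p_n$, and compare the
coefficients of $p_{n+1}$ and of $p_n$. This gives
\begin{align*}
\dot a_{n+1}&=a_{n+1}\big((n+1)b_{n+1}-(n-1)b_n\big),\\
\dot b_n&=(2n+1)a_{n+1}^2-(2n-3)a_n^2+b_n^2-1,
\end{align*}
which are \eqref{lax1} and \eqref{lax2}. At $x=1$ we have $Y=\partial_t$, so
\eqref{Yp} yields $\dot m_n=2nq_n-2(n-1)q_{n-1}$. Summation gives \eqref{lax3}.
\end{proof}

We claim that for all $l,r\ge0$
\begin{equation}\label{mixed}
|\Delta^l\partial_t^ra_n|+|\Delta^l\partial_t^rb_n|\le c_{l,r}n^{-l},\qquad
|\Delta^l\partial_t^rK_n|\le c_{l,r}n^{-l}K_n .
\end{equation}
For $l=0$ this is Lemma \ref{l:tder}. Suppose that \eqref{mixed} holds up to
order $l$ for all $r$. Solve \eqref{lax1} and \eqref{lax2} for $\Delta b_n$ and
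$\Delta a_n$, and note that by \eqref{uv} and \eqref{lax3}
$$
\Delta K_{n-1}=m_n=\frac{q_n+q_{n-1}}{1-b_n}
=\frac1{1-b_n}\Big(\frac{\dot K_n}{2n}+\frac{\dot K_{n-1}}{2n-2}\Big),
\qquad n\ge2.
$$
Each of the three right-hand sides carries a factor of order $1/n$, and its other
denominators are bounded below. Applying $\Delta^l\partial_t^r$ and the Leibniz
rule, we obtain \eqref{mixed} for $l+1$.

Now set $t=0$. By \eqref{mixed} and \eqref{lax3},
\begin{equation}\label{mq}
|\Delta^lm_n|+|\Delta^lq_n|\le c_ln^{-l-1}K_n,\qquad l\ge0.
\end{equation}
The weight $(1-x)w(x)$ satisfies \eqref{W} and is doubling by Lemma
\ref{l:tilde}, so \eqref{mq} applies to it as well. By the same lemma,
$$
K_n^2/q_n=\wt m_n\le c\wt K_n/n\le cnK_n .
$$
Thus $m_n\sim q_n\sim K_n/n$. Together with \eqref{mq} this shows that
$u_n=q_n/m_n$ and $v_n=q_{n-1}/m_n$ are in $S^0$, and that
$u_n-v_n=\Delta q_{n-1}/m_n$ is in $S^{-1}$. The same holds for the reflected
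measure, and Lemma \ref{l:crit} gives \eqref{S2}. This completes the proofs of
Theorems \ref{t:main} and \ref{t:order}.
\end{proof}

\section{Tight polynomial frames in $L^2(\mu)$}

The frame construction of \cite{NPW,PX} can now be carried out for every
$\mu\in\cW$. For $j\ge1$ let $\cX_j$ be the set of zeros of $p_{2^j}$, and put
$\lambda_\xi:=1/K_{2^j-1}(\xi)$ for $\xi\in\cX_j$. The Gaussian quadrature
\begin{equation}\label{gauss}
\int P\,d\mu=\sum_{\xi\in\cX_j}\lambda_\xi P(\xi)
\end{equation}
is valid for $P\in\Pi_{2^{j+1}-1}$ \cite[\S3.4]{Sz}. Let $\wh a$ be real and
continuous, with $\supp\wh a\subset[1/2,2]$ and $\wh a(t)^2+\wh a(2t)^2=1$ on
$[1/2,1]$. Define the needlets
$$
\psi_{j,\xi}(x):=\sqrt{\lambda_\xi}\,L_{2^{j-1}}(x,\xi),\qquad
\xi\in\cX_j,\ j\ge1.
$$

\begin{thm}
Let $\mu\in\cW$ and $\wh a^{(k)}\in L^1$ for some $k\ge1$. Then
\begin{equation}\label{needlet}
|\psi_{j,\xi}(x)|\le\frac c{\sqrt{\mu_{2^j}(x)}\,(1+2^j\rho(x,\xi))^k},
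\qquad x\in[-1,1],
\end{equation}
and the needlets together with $p_0$ form a tight frame: for $f\in L^2(\mu)$,
$$
\|f\|^2_{L^2(\mu)}=|\langle f,p_0\rangle|^2
+\sum_{j\ge1}\sum_{\xi\in\cX_j}|\langle f,\psi_{j,\xi}\rangle|^2 .
$$
\end{thm}

\begin{proof}
By Lemma \ref{l:K}, $\lambda_\xi\sim\mu_{2^j}(\xi)$, so \eqref{needlet} follows
from Theorem \ref{t:order}(a). The polynomial
$Q_j:=\sum_\nu\wh a(\nu/2^{j-1})\langle f,p_\nu\rangle p_\nu$ has degree less
than $2^j$, and $\langle f,\psi_{j,\xi}\rangle=\sqrt{\lambda_\xi}\,Q_j(\xi)$. By
\eqref{gauss},
$$
\sum_{\xi\in\cX_j}|\langle f,\psi_{j,\xi}\rangle|^2=\|Q_j\|_{L^2(\mu)}^2
=\sum_\nu\wh a\Big(\frac\nu{2^{j-1}}\Big)^2|\langle f,p_\nu\rangle|^2 .
$$
Sum over $j$, using $\sum_{j\ge1}\wh a(\nu/2^{j-1})^2=1$ for $\nu\ge1$.
\end{proof}

\end{document}
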